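\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\begin{document}

\title{Semistable algebraic tangent cones along real valuations}
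\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a torsion-free sheaf has a canonical slope semistable algebraic tangent cone along every valuation with finitely generated graded ring, of any rational rank. The results of Chen--Sun and Hada concern rational rank one. We also remove finite generation: for discrete valuations, with the slope defined by a generalized limit, and for all real valuations, with the slope replaced by a value of the Hilbert series.
\end{abstract}

\section{Introduction}
This paper is about degenerating a torsion-free sheaf canonically along a valuation. For the order of vanishing at a smooth point this was done by Chen and Sun \cite{CS1}, who later showed that the result determines the analytic tangent cones of Hermitian-Yang-Mills connections \cite{CS2}. Hada \cite{Hada} asked for a canonical extension along any valuation with finitely generated graded ring, and found one when the valuation is quasi-regular, that is, when its value group is cyclic. The valuations attached to singular K\"ahler-Einstein metrics and to klt singularities are finitely generated \cite{DS, XZ}, but in general they are not quasi-regular. We answer the question for all finitely generated valuations, and we also treat valuations without finite generation. The following data are fixed throughout.

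\begin{itemize}
\item $(R,\m)$ is a Noetherian local domain with $\m\neq0$, with residue field $k$ and fraction field $K$;
\item $v:K\to\R\cup\{\infty\}$ is a valuation with $v\geq 0$ on $R$ and $v>0$ on $\m$;
\item $A=\gr_vR$ is the associated $\R_{\geq 0}$-graded domain. The index of a grading is called the \emph{weight}, and shifts are given by $N(c)_\lambda=N_{\lambda+c}$;
\item $M$ is a finitely generated torsion-free $R$-module of rank $r\geq1$, and $V=M\otimes_RK$.
\end{itemize}

\begin{defi}
\begin{itemize}
\item A \emph{norm} is a function $w:V\to\R\cup\{\infty\}$, finite on $V\setminus\{0\}$, with $w(fs)=v(f)+w(s)$ and $w(s+s')\geq\min\{w(s),w(s')\}$. It defines the graded $A$-module
$$G_w=\gr_wM=\bigoplus_{\lambda\in\R}\{s\in M: w(s)\geq\lambda\}/\{s\in M:w(s)>\lambda\}.$$
\item Nonzero vectors $e_i$ are \emph{orthogonal} if $w(\sum f_ie_i)=\min_i (v(f_i)+w(e_i))$ for all $f_i\in K$. An \emph{extension} of $M$ along $v$ is a norm $w$ that has an orthogonal basis. We then call $G_w$ an \emph{algebraic tangent cone} of $M$.
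\end{itemize}
\end{defi}

An algebraic tangent cone is torsion-free of rank $r$, and it is finitely generated if the $k$-algebra $A$ is. To compare with \cite{CS1}, let $M$ be the stalk of a reflexive sheaf $\E$ at $0\in\C^n$, $n\geq 2$, and let $v=\ord_0$. A reflexive extension $\hat\E$ of $\E$ across the exceptional divisor $D$ of the blow-up corresponds to an integer-valued extension $w$, namely the order of vanishing along $D$ of a section of $\hat \E$. In large weights $G_w$ is $\bigoplus_jH^0(D,\hat\E|_D(j))$.

We measure stability by the Hilbert series $Z_N(\beta)=\sum_\lambda\dim_k N_\lambda\, e^{-\beta\lambda}$ of a graded module $N$, also known as the index character \cite{MSY, CoSz}.

\begin{defi}\label{def-slope}
For a nonzero torsion-free graded $A$-module $N$ and $\beta>0$ we put
$$\mu_\beta(N)=\frac1\beta\log\frac{Z_N(\beta)}{\rk N\cdot Z_A(\beta)},\qquad \mu_0(N)=\lim_{\beta\to0}\mu_\beta(N).$$
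Once $\beta\geq0$ is fixed we write $\mu=\mu_\beta$. We let $\mu_{\max}(N)$ be the supremum of $\mu$ over nonzero graded submodules, and $\mu_{\min}(N)$ the infimum over nonzero torsion-free graded quotients. The module $N$ is \emph{semistable} if $\mu_{\max}(N)=\mu(N)$. For an extension $w$ we put $\Phi(w)=\mu_{\max}(G_w)-\mu_{\min}(G_w)$.
\end{defi}

If $A$ and $N$ are finitely generated, the limit $\mu_0(N)$ exists. It is the slope of \cite{Hada}, and for $v=\ord_0$ it is the usual slope on $\C\mathbb P^{n-1}$. If $A$ is not finitely generated, we take the limit along a fixed ultrafilter on $(0,\infty)$ converging to $0$. Section \ref{sec-slopes} shows that this makes sense for the modules that occur. We can now state our theorem.

\begin{thm}\label{main}
Assume that one of the following conditions holds:
\begin{enumerate}[(a)]
\item $\beta=0$ and $A$ is a finitely generated $k$-algebra;
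\item $\beta=0$ and $v$ is discrete;
\item $\beta>0$, with no condition on $v$.
\end{enumerate}
Then:
\begin{enumerate}[(I).]
\item There is an extension $w_M=w_{M,\beta}$ whose algebraic tangent cone is semistable of slope $0$. It is obtained from any given extension by adding a constant and performing at most $r-1$ Hecke transforms (Definition \ref{def-hecke}).
\item Every extension $w$ satisfies
$$-\mu_{\max}(G_w)\leq w-w_M\leq-\mu_{\min}(G_w)\quad\text{on }V\setminus\{0\}.$$
In particular $w_M$ is unique, and the extensions with semistable cone are exactly $w_M+c$, $c\in\R$. Moreover $w_{M'}(\varphi(s))\geq w_M(s)$ for every homomorphism $\varphi:M\to M'$ of finitely generated torsion-free modules.
\item Suppose $v(K^*)=\Z$. The integer-valued extensions with $\Phi<1$ are exactly $\lfloor w_M+c\rfloor$, $c\in\R$. For each of them, $G_{w_M}$ is the direct sum of the Harder-Narasimhan factors of its cone, shifted to have slope $0$. Two integer-valued extensions with $\Phi(w)+\Phi(w')<1$ differ by a constant.
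\item Suppose $A$ is finitely generated, $R$ is the algebraic or analytic local ring of $\Spec A$ at the vertex, and $v$ is the lowest weight valuation. Let $M=N\otimes_AR$, where $N$ is a finitely generated torsion-free graded module with Harder-Narasimhan filtration $(N_i)$ and slopes $\mu_i=\mu(N_i/N_{i-1})$. Then
$$G_{w_M}\simeq\bigoplus_i(N_i/N_{i-1})(-\mu_i).$$
\item If $A$ is finitely generated, then $\sup|w_{M,\beta}-w_{M,0}|=O(\beta)$ as $\beta\to0$. For every $v$ we have $\sup|w_{M,\beta}-w_{M,\infty}|=O(1/\beta)$ as $\beta\to\infty$. Here $w_{M,\infty}$ is the extension for which a basis of $\cO_v\cdot M$ over the valuation ring $\cO_v$ is orthogonal of norm $0$.
\end{enumerate}
\end{thm}

\begin{rmk}
The extensions in (III) are the \emph{optimal} extensions of \cite{CS1, Hada}. Thus the existence and uniqueness theorems of those papers are the case in which (a) and (b) both hold. In that case real weights only repackage the optimal extensions; they also appear in \cite{CS2} as vanishing rates of sections. If $v$ is not discrete, its value group is dense and the analogue of optimality is $\Phi=0$, which is what (I) achieves. Case (b) covers all divisorial valuations, and these need not be finitely generated even at a smooth point \cite{Kur}. For $v=\ord_0$, the extension $w_{M,\infty}$ is the reflexive pull-back of $\E$ to the blow-up.
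\end{rmk}

\begin{rmk}
By \cite{XZ}, a minimizer of the normalized volume of a klt singularity has finitely generated graded ring $A$, and $\Spec A$ is a K-semistable Fano cone. Case (a) therefore gives every torsion-free sheaf on a klt singularity a canonical semistable degeneration on this cone, regular or not. The dependence of stability on the Reeb vector of a fixed cone is studied in \cite{Hada2}.
\end{rmk}

As an illustration, let $v$ be the monomial valuation on $\C^3$ for which $x,y,z$ have real weights $0<a\leq b\leq c$, and let $M=R^3/R\cdot(x,y,z)$. For $\beta=0$ the canonical cone is $A^3/A\cdot(x,y,z)$, suitably graded, if $c\leq a+b$. If $c>a+b$ it is the direct sum of $A$ and the ideal $(x,y)$. Section \ref{sec-examples} verifies this and works out a non-homogeneous example.

As in \cite{CS1,Hada}, we improve an extension by elementary modifications, which go back to Langton \cite{Lan}, and (II) is a quantitative form of the uniqueness argument of those papers. For a dense value group there are two new difficulties. The size of a modification has no lower bound, so the process need not stop, and a limit of extensions need not have an orthogonal basis. We therefore take a minimal norm among those with $\mu_{\max}\leq0$, in the spirit of Perron's method and of Ekeland's principle \cite{Ek}. The main new ingredient is a semicontinuity estimate for Hilbert series (Lemma \ref{lem-semicont}), which shows that a minimal norm exists. For background on norms see \cite{GI,BE}; canonical norms on quiver representations are studied in \cite{BB}.

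Two questions remain open. We do not prove the theorem at $\beta=0$ for valuations that are neither discrete nor finitely generated, and in case (b) we do not know whether $w_{M,0}$ can depend on the ultrafilter. We make no claim here about analytic tangent cones.

\section{Hecke transform of norms}

\subsection{Norms}
Let $\K=\gr_vK$. This is the localization of $A$ at its nonzero homogeneous elements, and every graded $\K$-module has a homogeneous basis. The rank of a graded $A$-module $N$ is the rank of $N\otimes_A\K$. Submodules of graded modules are always understood to be graded.

Let $w$ be a norm and let $\ini_w(s)\in\gr_wV$ be the initial form of $s$. We have $G_w\subset\gr_wV=\K\cdot G_w$. Vectors are orthogonal exactly when their initial forms are linearly independent over $\K$. Hence $\rk\gr_wU\leq\dim U$ for each subspace $U\subset V$, and
\begin{equation}\label{eq-split}
w\text{ is an extension}\iff\rk G_w=r.
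\end{equation}
Given a submodule $N\subset G_w$, lift a homogeneous basis of $\K\cdot N$ to $V$. The span $U$ of the lifts has $\dim U=\rk N$ and $\gr_wU=\K\cdot N$. We say that $U$ \emph{lifts} $N$.

If $w'$ is an extension with orthogonal basis $(e_i)$, the ultrametric inequality gives $w-w'\geq\min_i(w(e_i)-w'(e_i))$. So any two extensions differ by a bounded function, and every norm is bounded below on $M$. It follows that $M^{\geq\lambda}=\{s\in M:w(s)\geq\lambda\}$ contains $\m^jM$ for some $j=O(\lambda)$ as $\lambda\to\infty$. Consequently \emph{$w$ takes only finitely many values on $M$ below any given bound}, and for $b>0$
\begin{equation}\label{eq-Z}
Z_{G_w}(b)=b\int_\R\length(M/M^{\geq\lambda})\,e^{-b\lambda}\,d\lambda<\infty .
\end{equation}
In particular, increasing $w$ decreases $Z_{G_w}$.

If $w$ is an extension with orthogonal basis $(e_i)$, choose $f\in R\setminus\{0\}$ with $\bigoplus Rfe_i\subset M\subset\bigoplus Rf^{-1}e_i$. Then
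\begin{equation}\label{eq-sandwich}
\bigoplus_iA(-w(e_i)-v(f))\subset G_w\subset\bigoplus_iA(-w(e_i)+v(f)).
\end{equation}
We call a norm \emph{bounded} if it differs from an extension by a bounded function. By (\ref{eq-Z}) and (\ref{eq-sandwich}), for a bounded norm there is a constant $C$ with
\begin{equation}\label{eq-lower}
Z_{G_w}(b)\geq re^{-Cb}Z_A(b)\quad\text{for all }b>0.
\end{equation}
For a bounded norm $w$ and a subspace $U$ we put $w_U(s)=\sup_{u\in U}w(s-u)$. This is finite for $s\notin U$, as one sees by comparing $w$ with an extension whose orthogonal basis contains a basis of $U$. So $w_U$ is a norm on $V/U$.

\begin{lem}\label{lem-discrete}
If $v$ is discrete, every bounded norm is an extension, and its finite values lie in finitely many cosets of $v(K^*)$.
\end{lem}
\begin{proof}
The second claim holds because $\gr_wV$ has a finite homogeneous basis. Let $U$ lift $G_w$, and suppose $s\notin U$. By discreteness $w_U(s)=w(s-u)$ for some $u\in U$. But $\ini_w(s-u)\in\gr_wU$, so $u$ can be changed to increase $w(s-u)$. Hence $U=V$.
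\end{proof}

Fix a nonzero alternating $r$-form $\Omega$ on $V$. For a bounded norm $w$ define
$$\det w=\sup\Big\{\sum_iw(e_i)-v(\Omega(e_1,\dots,e_r)):(e_i)\text{ is a basis of }V\Big\}.$$
For an extension, the Leibniz formula shows that an orthogonal basis attains the supremum. So $\det w$ is finite for all bounded norms.

\begin{lem}\label{lem-det}
If $w'\leq w$ are bounded norms, then $w-w'\leq\det w-\det w'$.
\end{lem}
\begin{proof}
Take any basis $(e_i)$ and $s=\sum f_ie_i\neq0$. Choose $j$ minimizing $v(f_j)+w'(e_j)$, so that $w'(s)\geq v(f_j)+w'(e_j)$. Replacing $e_j$ by $s$ gives another basis, so
\begin{align*}
\det w&\geq w(s)+\sum_{i\neq j}w(e_i)-v(f_j)-v(\Omega(e_1,\dots,e_r))\\
&\geq w(s)-w'(s)+\sum_iw'(e_i)-v(\Omega(e_1,\dots,e_r)).
\end{align*}
Now take the supremum over $(e_i)$.
\end{proof}

\subsection{Slopes}\label{sec-slopes}
We call a graded module \emph{tame} if it embeds in a finite direct sum of shifts of $A$. Algebraic tangent cones are tame by (\ref{eq-sandwich}). Submodules of tame modules are tame. By clearing denominators, so are their torsion-free quotients, and so are finitely generated torsion-free modules.

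If $N\subset\bigoplus A(c_i)$ has rank $p>0$, it projects injectively to a sum of $p$ of the summands. Hence $\mu_b(N)\leq\max c_i$ for all $b>0$. Also $N$ contains a free module $\bigoplus A(c'_j)$ of rank $p$, and a torsion-free quotient $Q\neq 0$ of $N$ contains a sum of $\rk Q$ of these summands. Hence $\mu_b(Q)\geq\min c_j'$. So $\mu_0$ is defined on nonzero tame modules, and $\mu_{\max}$ and $\mu_{\min}$ are finite on them.

Put
$$\deg_bN=\frac1b\Big(\frac{Z_N(b)}{Z_A(b)}-\rk N\Big)\quad(b>0),\qquad\deg_0N=\lim_{b\to0}\deg_bN,$$
where $\deg_0$ is used only for tame modules, and write $\deg=\deg_\beta$. The degree is additive in exact sequences and increases under inclusions of equal rank. The slope $\mu_\beta(N)$ equals $\beta^{-1}\log(1+\beta\deg N/\rk N)$ for $\beta>0$, and $\deg N/\rk N$ for $\beta=0$. So it is an increasing function of $\deg N/\rk N$ and has the sign of $\deg N$. Finally $\mu(N(c))=\mu(N)+c$ and $G_{w+c}=G_w(-c)$.

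\begin{lem}\label{lem-gap}
Suppose $G$ is tame, or $\beta>0$ and $G=G_w$ for some norm $w$. If all submodules of $G$ have degree $\leq0$, then there are a saturated submodule $N\subset G$ of degree $0$, possibly zero, and $\kappa>0$ such that all nonzero submodules of $G/N$ have degree $\leq-\kappa$.
\end{lem}
\begin{proof}
Let $p\geq0$ be the largest integer such that the degrees of the submodules of rank $p$ have supremum $0$. Choose $\kappa>0$ so that all submodules of rank $>p$ have degree $\leq-\kappa$. Two distinct saturated submodules $N,N'$ of rank $p$ have a sum of rank $>p$, so
$$\deg N+\deg N'=\deg(N+N')+\deg(N\cap N')\leq-\kappa.$$
Thus only one saturated submodule $N$ of rank $p$ has degree $>-\kappa/2$. Saturation does not decrease the degree, so $\deg N=0$. A nonzero submodule of $G/N$ has the same degree as its preimage, whose rank exceeds $p$.
\end{proof}

For a tame module $G\neq0$, the lemma applied to $G(-\mu_{\max}(G))$ gives the maximal destabilizing submodule. So Harder-Narasimhan filtrations exist, with the usual properties.

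Suppose now that $A$ is finitely generated, by homogeneous elements of weights $\gamma_i>0$. For a finitely generated module $N$, a finite graded free resolution over the polynomial ring shows that $Z_N(b)\prod_i(1-e^{-b\gamma_i})$ is a finite sum of exponentials. So $Z_N/Z_A$ is meromorphic at $b=0$. If $N$ is torsion-free, this ratio tends to $\rk N$, and therefore
\begin{equation}\label{eq-analytic}
b\mapsto\deg_bN\ \text{ is real analytic on }[0,\infty).
\end{equation}

\begin{lem}\label{lem-fg}
Let $A$ be finitely generated and let $G$ be a torsion-free graded module of finite rank. If $\deg_0$ is bounded above on the finitely generated submodules of $G$, then $G$ is finitely generated.
\end{lem}
\begin{proof}
Let $d=\dim A\geq1$ and $\gamma=\max\gamma_i$. We have $Z_A(b)\leq Cb^{-d}$ for $b\leq1$. Suppose $N\subset N'$ are finitely generated submodules of the same rank and $N'/N$ has dimension $d-1$. Then $N'/N$ contains $(A/\p)(c)$ for some $c$ and some graded prime $\p$ with $\dim A/\p=d-1$. Among the generators of $A$ there are $d-1$ that are algebraically independent in $A/\p$. Hence $Z_{N'/N}(b)\geq e^{cb}(b\gamma)^{1-d}$, and
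$$\deg_0N'-\deg_0N=\lim_{b\to0}\frac{Z_{N'/N}(b)}{bZ_A(b)}\geq\eta:=\gamma^{1-d}/C .$$

Among the finitely generated submodules of $G$ of full rank, choose $N$ whose degree is less than $\eta$ below the supremum. For homogeneous $g\in G$ the module $(N+Ag)/N$ is then supported in codimension at least two. So $g\in N_\p$ for every prime $\p$ of height one. Embed $N$ in a graded free module $F$ of the same rank. The coordinates of $g$ in $F\otimes\K$ lie in $A_\p$ for all such $\p$. They therefore lie in the normalization $\bar A$, since height one primes of $\bar A$ contract to height one primes of $A$. Thus $G\subset F\otimes_A\bar A$, which is a finite $A$-module.
\end{proof}

\subsection{The Hecke transform}
\begin{defi}\label{def-hecke}
Let $w$ be a bounded norm, $U\subset V$ a subspace and $t>0$. The \emph{Hecke transform} of $w$ along $U$ of size $t$ is the norm
$$w_t=\min\{w,\,w_U-t\}.$$
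\end{defi}

We have $w-t\leq w_t\leq w$. If $U\neq V$ then $w_t\neq w$, since there is $s\notin U$ with $w(s)>w_U(s)-t$. If $w$ has an orthogonal basis containing a basis of $U$, the transform lowers the norms of the other basis vectors by $t$. For $v=\ord_0$, integer-valued $w$ and $t=1$, this is the Hecke transform of \cite{CS1}.

The natural map $G_w\to\gr_{w_U}(V/U)$ has kernel $N=G_w\cap\gr_wU$. We identify $Q=G_w/N$ with its image. Define submodules $N^t\subset G_w$ and $Q^t\subset\gr_{w_U}(V/U)$ by
\begin{align*}
N^t_\lambda&=\text{the image of } L_\lambda:=\{s\in M:w(s)\geq\lambda,\ w_U(s)\geq\lambda+t\},\\
Q^t_\lambda&=\text{the image of }\{s\in M:w(s)>\lambda-t,\ w_U(s)\geq\lambda\}.
\end{align*}
Then $N^t\subset N$ and $Q\subset Q^t$. The following is the counterpart of the exact sequence for Hecke transforms in \cite{CS1}.

\begin{prop}\label{prop-hecke}
There is an exact sequence
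\begin{equation}\label{eq-hecke}
0\to Q^t(t)\to G_{w_t}\to N^t\to0 .
\end{equation}
Moreover:
\begin{enumerate}[(1)]
\item Every finitely generated submodule of $N$ lies in $N^t$ for small $t$. If $v$ is discrete, then $N^t=N$ for small $t$.
\item If $N^t=N$, then $Q^t=Q$.
\item For every $b>0$ we have $Z_{Q^t/Q}(b)\to0$ as $t\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
The weight $\lambda$ part of $G_{w_t}$ is $L_\lambda/\{s\in M:w(s)>\lambda,\ w_U(s)>\lambda+t\}$. It maps onto $N^t_\lambda$ with kernel $Q^t_{\lambda+t}$. This gives (\ref{eq-hecke}).

(1) A nonzero homogeneous element of $N$ is $\ini_w(s)$ with $w_U(s)>w(s)$, and it lies in $N^t$ once $t\leq w_U(s)-w(s)$. If $v$ is discrete, Lemma \ref{lem-discrete} bounds the positive values of $w_U-w$ away from $0$.

(2) Represent a nonzero element of $Q^t_\lambda$ by $s\in M$ with $w_U(s)=\lambda$ and with $a=w(s)\in(\lambda-t,\lambda]$ as large as possible. Suppose $a<\lambda$. Then $\ini_w(s)\in N_a=N_a^t$, so there is $s'\in M$ with $w(s-s')>a$ and $w_U(s')\geq a+t>\lambda$. Now $s-s'$ represents the same element, contradicting the choice of $s$. So $a=\lambda$ and the element lies in $Q$.

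(3) For fixed $\lambda$ and small $t$, the norm $w$ takes no value in $(\lambda-t,\lambda)$ on $M$, and then $Q^t_\lambda=Q_\lambda$. For $t\leq1$ we have $Q^t\subset Q^1$, and $Z_{Q^1}(b)<\infty$ by (\ref{eq-hecke}) and (\ref{eq-Z}). Dominated convergence gives the claim.
\end{proof}

The next lemma says that $N^t$ survives a perturbation of the norm of size less than $t$.

\begin{lem}\label{lem-semicont}
Let $w'$ be a norm with $w\leq w'\leq w+\epsilon$, where $\epsilon<t$, and put $N'=G_{w'}\cap\gr_{w'}U$. Then
$$Z_{N^t}(b)\leq e^{b\epsilon}Z_{N'}(b)\quad\text{for all }b>0.$$
\end{lem}
\begin{proof}
Define the \emph{level} of a nonzero $x\in N^t_\lambda$ to be the maximum of $w'(s)$ over its lifts $s\in L_\lambda$. It lies in $[\lambda,\lambda+\epsilon]$, and it defines a filtration of the finite-dimensional $k$-vector space $N^t_\lambda$. Choose an adapted basis $(x_{\lambda,j})_j$, so that the level of a linear combination is the least level of the vectors involved. Choose lifts $s_{\lambda,j}\in L_\lambda$ realizing these levels.

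Since $w_U(s_{\lambda,j})>\lambda+\epsilon$, there is $u\in U$ with
$$w'(s_{\lambda,j}-u)\geq w(s_{\lambda,j}-u)>\lambda+\epsilon\geq w'(s_{\lambda,j}).$$
So $\ini_{w'}(s_{\lambda,j})$ lies in $N'$, and it has weight at most $\lambda+\epsilon$. It remains to show that these initial forms, for all $\lambda$ and $j$, are linearly independent over $k$.

A relation in weight $\nu$ gives a nonempty finite sum $s=\sum c_{\lambda,j}s_{\lambda,j}$, with units $c_{\lambda,j}\in R$, in which every term has level $\nu$ and $w'(s)>\nu$. Let $\lambda$ be the least index that occurs. The modules $L_\lambda$ decrease with $\lambda$, so $s\in L_\lambda$, and $s$ lifts $\sum_j\bar c_{\lambda,j}x_{\lambda,j}$. This element therefore has level $>\nu$, contrary to the choice of basis.
\end{proof}

We end this section with a consequence of the classical simultaneous diagonalization of norms \cite{GI}, whose proof we recall.

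\begin{lem}\label{lem-connect}
Any extension $w$ can be turned into any other extension $w'$ by adding a constant and performing at most $r-1$ Hecke transforms.
\end{lem}
\begin{proof}
The function $w-w'$ attains its minimum at some vector $e$ of a $w'$-orthogonal basis. A multiple of a suitable coordinate of a $w$-orthogonal basis is a linear form $\ell$ with $\ell(e)=1$ and $w(s)\leq w(\ell(s)e)$ for all $s$. By the choice of $e$, also $w'(s)\leq w'(\ell(s)e)$. Hence $V=Ke\oplus\ker\ell$ is an orthogonal decomposition for both norms. Their restrictions to $\ker\ell$ have orthogonal bases, by counting ranks as in (\ref{eq-split}). Induction gives a common orthogonal basis $(e_i)$.

Order this basis so that $c_i=w(e_i)-w'(e_i)$ is nondecreasing. Subtract $c_1$ from $w$. Then, for each $i$ with $c_{i+1}>c_i$, perform the Hecke transform of size $c_{i+1}-c_i$ along the span of $e_1,\dots,e_i$.
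\end{proof}

\section{Proof of the main theorem}
\subsection{Proof of (I)}
Let $\cS$ be the set of bounded norms $w$ such that every submodule of $G_w$ has degree $\leq0$. When $\beta=0$ we also require $w$ to be an extension. The set $\cS$ is nonempty, since it contains $w+c$ for any extension $w$ and large $c$. For $s\in M\setminus\{0\}$ the submodule $A\cdot\ini_w(s)$ has slope $-w(s)$, so
\begin{equation}\label{eq-positive}
w\geq0\ \text{ on }M\quad\text{for all }w\in\cS.
\end{equation}
Using a basis of $V$ contained in $M$, we see that $\det$ is bounded below on $\cS$.

\begin{prop}\label{prop-closed}
Let $w$ be a norm, and suppose there are $w_i\in\cS$ with $w\leq w_i\leq w+\epsilon_i$ and $\epsilon_i\to0$. Then $w\in\cS$.
\end{prop}
\begin{proof}
The norm $w$ is bounded, and in case (b) it is an extension by Lemma \ref{lem-discrete}. Let $P\subset G_w$ be a nonzero submodule, assumed finitely generated in cases (a) and (c). Let $U$ lift $P$. By Proposition \ref{prop-hecke} (1) we have $P\subset N^t$ for some $t>0$.

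The module $N_i'=G_{w_i}\cap\gr_{w_i}U$ has rank at most $\dim U=\rk P$. So when $\epsilon_i<t$, Lemma \ref{lem-semicont} gives
$$\mu_b(P)\leq\mu_b(N_i')+\epsilon_i\quad\text{for all }b>0,$$
and hence also for $b=\beta$ when $\beta=0$. Since $\mu_\beta(N_i')\leq0$, we conclude that $\mu_\beta(P)\leq0$.

This settles case (b). It also settles case (c), because the Hilbert series of a submodule is the supremum of those of its finitely generated submodules of the same rank. In case (a), Lemma \ref{lem-fg} now shows that $G_w$ is finitely generated. So all its submodules have degree $\leq 0$, and $Z_{G_w}(b)/Z_A(b)\to\rk G_w$ as $b\to0$. By (\ref{eq-lower}) this rank is $r$, and $w$ is an extension by (\ref{eq-split}).
\end{proof}

\begin{prop}\label{prop-minimal}
If $w$ is a minimal element of $\cS$ for the pointwise order, then $w$ is an extension and $G_w$ is semistable of slope $0$.
\end{prop}
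\begin{proof}
Let $N\subset G_w$ and $\kappa$ be given by Lemma \ref{lem-gap}. If $\rk N=r$, then $N=G_w$ because $N$ is saturated, and we are done by (\ref{eq-split}).

Suppose $\rk N<r$, and let $U\neq V$ lift $N$. Then $N=G_w\cap\gr_wU$, and we use the notation of Proposition \ref{prop-hecke}. We claim that for small $t$ all submodules of $Q^t(t)$ have degree $\leq0$.

First let $\beta=0$. Either $N$ is finitely generated or $v$ is discrete, so $N^t=N$ and $Q^t=Q$ for small $t$. We have $\mu_{\max}(Q)\leq-\kappa/r$, and the claim holds if also $t\leq\kappa/r$. Furthermore $G_{w_t}$ has rank $r$ by (\ref{eq-hecke}), so $w_t$ is an extension.

Next let $\beta>0$. Here we do not yet know that $w$ is an extension, and $Q$ may be zero. Put $\kappa'=\min\{\beta\kappa,1\}$. By Proposition \ref{prop-hecke} (3), for small $t$ we have
$$Z_{Q^t/Q}(\beta)\leq\tfrac{\kappa'}{2}Z_A(\beta),\qquad e^{\beta t}\leq1+\tfrac{\kappa'}{2r}.$$
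Let $P\subset Q^t$ be a nonzero submodule. It is torsion-free of rank $q$ with $1\leq q\leq r$. Whether or not $P\cap Q$ is zero, we have $Z_{P\cap Q}(\beta)\leq(q-\kappa')Z_A(\beta)$. Therefore
$$Z_{P(t)}(\beta)\leq e^{\beta t}\big(Z_{P\cap Q}(\beta)+Z_{Q^t/Q}(\beta)\big)\leq\big(1+\tfrac{\kappa'}{2r}\big)\big(q-\tfrac{\kappa'}2\big)Z_A(\beta)\leq qZ_A(\beta).$$
This proves the claim.

By (\ref{eq-hecke}), each submodule of $G_{w_t}$ is an extension of a submodule of $G_w$ by a submodule of $Q^t(t)$. So it has degree $\leq0$, and $w_t\in\cS$. But $w_t\leq w$ and $w_t\neq w$, which contradicts minimality.
\end{proof}

It remains to find a minimal element. Start from any $w_1\in\cS$. Since $\det$ is bounded below on $\cS$, we can choose inductively $w_{i+1}\in\cS$ with $w_{i+1}\leq w_i$ and
$$\det w_{i+1}\leq\inf\{\det u:u\in\cS,\ u\leq w_i\}+2^{-i}.$$
By Lemma \ref{lem-det}, every $u\in\cS$ with $u\leq w_{i+1}$ satisfies $w_{i+1}-u\leq2^{-i}$. Applied to $u=w_j$ with $j>i$, this shows that the sequence decreases uniformly to a norm $w$. By Proposition \ref{prop-closed} we have $w\in\cS$. If $u\in\cS$ and $u\leq w$, then $w-u\leq2^{-i}$ for all $i$, so $u=w$. Thus $w$ is minimal, and we put $w_M=w$. Proposition \ref{prop-minimal} and Lemma \ref{lem-connect} complete the proof of (I).

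\subsection{Proof of (II) and (III)}
\begin{lem}\label{lem-compare}
Let $\varphi:M\to M'$ be a homomorphism of nonzero finitely generated torsion-free modules, with extensions $w$ and $w'$. Then for all $s\in V$,
$$w'(\varphi(s))\geq w(s)+\mu_{\min}(\gr_wM)-\mu_{\max}(\gr_{w'}M').$$
\end{lem}
\begin{proof}
We may assume $\varphi\neq0$. Choose a $w$-orthogonal basis $(e_i)$ contained in $M$, and let $c=\min_i(w'(\varphi(e_i))-w(e_i))$. Then $w'\circ\varphi\geq w+c$, so $\varphi$ induces a graded map $\gr_wM\to(\gr_{w'}M')(c)$. This map is nonzero because the minimum is attained. Its image $I$ is torsion-free, so
$$\mu_{\min}(\gr_wM)\leq\mu(I)\leq\mu_{\max}(\gr_{w'}M')+c.\qedhere$$
\end{proof}

The cone of $w_M$ has $\mu_{\max}=\mu_{\min}=0$. Applying the lemma to the identity map in both directions gives the two inequalities in (II). Applying it to $w_M$ and $w_{M'}$ gives the last assertion of (II).

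For (III), fix $c\in\R$ and let $u=\lfloor w_M+c\rfloor$. This is an extension, with the same orthogonal basis as $w_M$. Since $A$ is $\Z$-graded, $G=G_{w_M}$ is the finite direct sum of the submodules
$$G^\theta=\bigoplus_{\lambda\in\Z}G_{\lambda-c+\theta},\qquad\theta\in[0,1).$$
Being a direct summand of $G$, each nonzero $G^\theta$ is semistable of slope $0$. Write $M^{\geq\lambda}$ for the filtration defined by $w_M$. Then $G_u=\bigoplus_{\lambda\in\Z}M^{\geq\lambda-c}/M^{\geq\lambda-c+1}$ is filtered by the submodules
$$\bigoplus_{\lambda\in\Z}M^{\geq\lambda-c+\theta}/M^{\geq\lambda-c+1},$$
which decrease with $\theta$. The successive quotients are $G^\theta(\theta-c)$, semistable of slope $\theta-c$. So this is the Harder-Narasimhan filtration of $G_u$. Hence $\Phi(u)<1$, and the factors are as stated.

Conversely, let $u$ be an integer-valued extension with $\Phi(u)<1$, and put $c=-\mu_{\min}(G_u)$. By (II) we have $w_M+c-1<u\leq w_M+c$, so $u=\lfloor w_M+c\rfloor$. Finally, (II) shows that for any two extensions the function $w-w'$ takes values in an interval of length $\Phi(w)+\Phi(w')$. If it is integer-valued and this length is less than $1$, it is constant.

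\begin{rmk}
Let $(e_j)$ be an orthogonal basis for $w_M$ and let $0<\theta<1$. Then $\lfloor w_M+c-\theta\rfloor$ is the Hecke transform of size $1$ of $u=\lfloor w_M+c\rfloor$ along the span of those $e_j$ for which $w_M(e_j)+c$ has fractional part at least $\theta$. This span lifts a term of the Harder-Narasimhan filtration of $G_u$. These are the Hecke transforms of special type in \cite{CS1}.
\end{rmk}

\subsection{Proof of (IV)}
In this situation $\K\subset K$. Choose homogeneous elements $e_j\in N$ of weights $d_j$, and indices $i(j)$, so that for each $i$ the $e_j$ with $i(j)\leq i$ form a basis of $N_i\otimes\K$. They form a basis of $V$. Let $w$ be the extension for which this basis is orthogonal and $w(e_j)=d_j+\mu_{i(j)}$.

Let $s\in N_i\setminus N_{i-1}$ be homogeneous of weight $\lambda$, and write $s=\sum f_je_j$ with $f_j\in\K$ homogeneous. Only terms with $i(j)\leq i$ occur. Some term with $i(j)=i$ does occur, because $N_{i-1}$ is saturated. The slopes decrease, so $w(s)=\lambda+\mu_i$.

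The valuation of a sum of nonzero homogeneous elements of $\K$ of distinct weights is the least of these weights. Hence $w(\sum s_\lambda)=\min w(s_\lambda)$ for the homogeneous decomposition of an element of $N$. It follows that
$$\gr_wN\simeq\bigoplus_i(N_i/N_{i-1})(-\mu_i).$$
We have $M=N+\m^jM$ for all $j$, so $G_w=\gr_wN$. This module is semistable of slope $0$, and $w=w_M$ by (II).

\subsection{Proof of (V)}
Let $A$ be finitely generated and let $G$ be the cone of $w_{M,0}$. We need an estimate that is uniform over the submodules of $G$. It comes from a theorem of Maclagan \cite{Mac}: \emph{in a polynomial ring in finitely many variables over a field, every infinite set of monomial ideals has two distinct members one of which contains the other.} Together with the ascending chain condition and Ramsey's theorem, this shows that every sequence of monomial ideals has a subsequence that is weakly decreasing under inclusion.

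\begin{lem}
There is a constant $C$ such that $\deg_bN\leq Cb$ for all submodules $N\subset G$ and all $b\in(0,1]$.
\end{lem}
\begin{proof}
Otherwise there are $N_j$ and $b_j\in(0,1]$ with $b_j^{-1}\deg_{b_j}N_j\to\infty$. We may assume that the $N_j$ have the same rank. Write $G$ as a quotient of a finite graded free module $F$ over a polynomial ring with positive real weights, and fix a monomial order on $F$. The preimage of $N_j$ in $F$ has the same Hilbert function as its initial submodule, which is a finite direct sum of monomial ideals. After passing to a subsequence, these initial submodules are weakly decreasing. Then $Z_{N_j}\leq Z_{N_1}$, so $\deg_{b_j}N_j\leq\deg_{b_j}N_1$. But $\deg_0N_1\leq0$, so (\ref{eq-analytic}) shows that $b^{-1}\deg_bN_1$ is bounded above on $(0,1]$. This is a contradiction.
\end{proof}

By (\ref{eq-analytic}) we also have $\deg_bG=O(b)$. So, after enlarging $C$, every torsion-free quotient of $G$ has $\deg_b\geq-Cb$. It follows that $\mu_{\max}(G)$ and $\mu_{\min}(G)$, computed with $\mu_\beta$, are both $O(\beta)$ as $\beta\to0$. Now (II), at the parameter $\beta$ and with $w=w_{M,0}$, gives the first assertion of (V).

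For the second assertion let $v$ be arbitrary. The module $\cO_v\cdot M$ is free over $\cO_v$, and it has a basis contained in $M$. So (\ref{eq-positive}) gives $w_{M,\beta}\geq w_{M,\infty}$. The cone $H$ of $w_{M,\infty}$ has only nonnegative weights, and $Z_A\geq1$. Hence for $\beta\geq1$ every nonzero submodule of $H$ has $\mu_\beta\leq\beta^{-1}\log Z_H(1)$. By (II),
$$0\leq w_{M,\beta}-w_{M,\infty}\leq\beta^{-1}\log Z_H(1).$$
This completes the proof of Theorem \ref{main}.

\section{Examples}\label{sec-examples}
In the first two examples $\beta=0$, $R=\cO_{\C^3,0}$, and $v$ is the monomial valuation for which $x,y,z$ have real weights $a,b,c>0$. Thus $A=\C[x,y,z]$. We use two observations.

First, let $M=F/(\rho_1,\dots,\rho_q)$ with $F=\bigoplus Re_i$, and give $F$ the norm for which the $e_i$ are orthogonal of norm $d_i$. Suppose that the $q\times q$ minors of the matrix of initial forms $\ini(\rho_j)$ have greatest common divisor $1$. Then
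$$G=\gr F/(\ini(\rho_1),\dots,\ini(\rho_q))$$
is torsion-free, since it has projective dimension at most one and is locally free in codimension one. The $\rho_j$ are part of an orthogonal basis, so the quotient norm $w$ on $V$ is an extension, and $G\subset G_w$. In fact $G=G_w$: a lift of $s\in M\setminus\{0\}$ to $F$ of largest norm has nonzero initial form in $G$, and this form is $\ini_w(s)$. The degree of $G$ is the sum of the weights of the $\ini(\rho_j)$ minus $\sum d_i$.

Second, a torsion-free graded module of rank one is a shift $I(\delta)$ of an ideal $I$ with greatest common divisor $1$, and it has slope $\delta$. So a torsion-free module $G$ of rank two and slope $0$ is semistable if and only if every nonzero graded map $G\to A(\delta)$ has $\delta\geq0$.

\medskip
\noindent\textbf{Example 1.} Let $M$ have the single relation $xe_1+ye_2+ze_3$, and let $a\leq b\leq c$. If $c\leq a+b$, take $(d_i)=(h-a,h-b,h-c)$ with $h=(a+b+c)/2$. The maps $G\to A(\delta)$ are generated by the three Koszul syzygies of $(x,y,z)$. For these, $\delta+h$ is a sum of two of $a,b,c$, so $\delta\geq0$. If $c>a+b$, take $(d_i)=(b,a,0)$, which gives $G=(x,y)\oplus A$. In both cases $G$ is semistable of slope $0$, so it is the canonical cone.

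\medskip
\noindent\textbf{Example 2.} Let $M=R^3/R\cdot(z,xy,x^3+y^3)$, a reflexive module of rank two with an isolated singularity. Assume $a<b$ and $c\geq|2a-b|$. Adding the generator $e_4=ye_2+x^2e_3$, we get the relations
$$\rho_1=ye_2+x^2e_3-e_4,\qquad\rho_2=ze_1+y^3e_3+xe_4.$$
Put $\sigma=(4a+b+c)/2$ and $\tau=(a+4b+c)/2$. The canonical extension is the quotient norm given by the following table.
{\small
$$\begin{array}{c|c|c|c}
\text{range of }c&(d_1,d_2,d_3,d_4)&\ini(\rho_1)&\ini(\rho_2)\\ \hline
c\leq2a+b&(\sigma-c,\sigma-a-b,\sigma-3a,\sigma-a)&\rho_1&ze_1+xe_4\\
2a+b<c<4b-a&(a,2a,b,c)&ye_2+x^2e_3&ze_1+xe_4\\
|c-4b|\leq a&(\tau-c,\tau+2a-4b,\tau-3b,\tau-a)&ye_2+x^2e_3&\rho_2\\
c>4b+a&(0,3a,a+b,4b)&ye_2+x^2e_3&y^3e_3+xe_4
\end{array}$$}
In each row the minors are coprime and the degree is $0$. In the second and fourth rows the cones are the direct sums of ideals
$$(x,z)\oplus(x^2,y)\qquad\text{and}\qquad A\oplus(x^3,xy,y^4),$$
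which are semistable. In the first and third rows the maps $G\to A(\delta)$ correspond to the syzygies of the regular sequences $(z,y,x^2)$ and $(z,y^4,x)$. As in Example 1, semistability amounts to the triangle inequalities for $(c,b,2a)$ and $(c,4b,a)$, and these hold in the given ranges. None of the four cones is reflexive. For $(a,b)=(1,\sqrt2)$ all these valuations have dense value group.

\medskip
\noindent\textbf{Example 3.} Let $R=\cO_{\C^2,0}$, $v=\ord_0$ and $M=\m$. Then $Z_{\gr_v\m}(\beta)/Z_A(\beta)=e^{-\beta}(2-e^{-\beta})$, so
$$w_{M,\beta}=v-1+\beta^{-1}\log(2-e^{-\beta}),\qquad w_{M,0}=v,\qquad w_{M,\infty}=v-1.$$
Thus $w_{M,\beta}-w_{M,0}\sim-\beta$ as $\beta\to0$, and $w_{M,\beta}-w_{M,\infty}\sim\beta^{-1}\log2$ as $\beta\to\infty$. Both rates in (V) are therefore sharp.

\begin{thebibliography}{99}
\bibitem{BB} O. Ben-Bassat. \emph{Harmonic norms on quiver representations over non-Archimedean fields}. arXiv:2610.01694 (2026).
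\bibitem{BE} S. Boucksom, D. Eriksson. \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}. Adv. Math. 378 (2021), 107501.
\bibitem{CS1} X. Chen, S. Sun. \emph{Algebraic tangent cones of reflexive sheaves}. Int. Math. Res. Not. (2020); arXiv:1808.02172.
\bibitem{CS2} X. Chen, S. Sun. \emph{Reflexive sheaves, Hermitian-Yang-Mills connections, and tangent cones}. Invent. Math. 225 (2021), 73--129.
\bibitem{CoSz} T. Collins, G. Sz\'ekelyhidi. \emph{K-semistability for irregular Sasakian manifolds}. J. Differential Geom. 109 (2018), 81--109.
\bibitem{DS} S. Donaldson, S. Sun. \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}. J. Differential Geom. 107 (2017), 327--371.
\bibitem{Ek} I. Ekeland. \emph{On the variational principle}. J. Math. Anal. Appl. 47 (1974), 324--353.
\bibitem{GI} O. Goldman, N. Iwahori. \emph{The space of $\mathfrak p$-adic norms}. Acta Math. 109 (1963), 137--177.
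\bibitem{Hada} Y. Hada. \emph{Optimal algebraic tangent cone of torsion-free sheaves via valuations}. arXiv:2602.01112 (2026).
\bibitem{Hada2} Y. Hada. \emph{On the slope stability of vector bundles on Sasakian manifolds}. arXiv:2611.24183 (2026).
\bibitem{Kur} A. K\"uronya. \emph{A divisorial valuation with irrational volume}. J. Algebra 262 (2003), 413--423.
\bibitem{Lan} S. Langton. \emph{Valuative criteria for families of vector bundles on algebraic varieties}. Ann. of Math. (2) 101 (1975), 88--110.
\bibitem{Mac} D. Maclagan. \emph{Antichains of monomial ideals are finite}. Proc. Amer. Math. Soc. 129 (2001), 1609--1615.
\bibitem{MSY} D. Martelli, J. Sparks, S.-T. Yau. \emph{Sasaki-Einstein manifolds and volume minimisation}. Comm. Math. Phys. 280 (2008), 611--673.
\bibitem{XZ} C. Xu, Z. Zhuang. \emph{Stable degenerations of singularities}. J. Amer. Math. Soc. 38 (2025).
\end{thebibliography}
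\end{document}
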